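\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\bx}{\mathbf x}
\newcommand{\bn}{\mathbf n}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The $q^{\mathrm{Volume}}$ lozenge tiling model via a product formula for the kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barhoumi and Duits proved that the correlation kernel of the $q^{\mathrm{Volume}}$ tiling model of a hexagon converges to the extended Airy kernel at the arctic curve, and that the limit is flat near an inflection point. Their proof rests on a Riemann--Hilbert analysis of non-Hermitian orthogonal polynomials. We give an elementary proof that does not use these polynomials. The kernel is a double contour integral of a ratio of finite products, and a single saddle point computation covers ordinary points and inflection points. Separately, we derive their asymptotic formula for the polynomials from a scalar recurrence, with the error $O(N^{-2/3})$ improved to $O(N^{-1})$.
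\end{abstract}
\maketitle

\section{Introduction}

We consider lozenge tilings of the $N\times N\times N$ hexagon, weighted by $q^{-\mathrm{Volume}}$, where $q=\ee^{c/2N}$ and $c>0$ is fixed. For large $N$, an arctic curve separates a liquid region from six frozen corners. This curve and the local statistics inside it were described in \cite{KO,BGR}. For uniform tilings, Airy behavior at the curve is known from \cite{BKMM,P1,DM,AH}. For $c>0$, convergence to the extended Airy kernel is due to Barhoumi and Duits \cite{BD}, who also treated the inflection points that appear for large $c$. Huang, Xu and Xu \cite{HXX} have since proved a general edge universality theorem by dynamical loop equations, and they discuss $q$-weighted tilings among their examples. That approach does not involve the kernel.

The argument of \cite{BD} has three main steps: a Deift--Zhou analysis for an approximate weight, a second Riemann--Hilbert problem to return to the true weight, and a proof that the steepest descent contours stay where these asymptotics apply. We replace them by an exact formula, Proposition \ref{prop:kernel}. Its integrand is an explicit product whose zeros and poles lie on three real intervals, and the order of these intervals determines the contours.

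The closest earlier work is by Petrov. In \cite{P1} he found a formula of this kind for $q=1$ and deduced the Airy limit by the saddle point method of \cite{O}. His kernel for $q\ne1$ has a ${}_2\phi_1$ series in the integrand, and for that reason he confined the asymptotic analysis to $q=1$. Products like ours do occur in his single integral formula for $q$-weighted Gelfand--Tsetlin schemes \cite[Theorem 1.5]{P2}. The use of the maximum principle to find contours comes from \cite[Section 4.4]{HHN}. The cancellation of quartic terms near an inflection point was observed in \cite{BD}. For the polynomials we use the classical discrete WKB method \cite{CC,G}; see \cite{KS} for related results on the unit circle.

\subsection{General set-up}
Throughout,
\[
q=\ee^{c/2N},\qquad p=q^{-1},\qquad \rho=p^N=\ee^{-c/2},\qquad \Pi_x(z)=\prod_{j=1}^x(1+p^jz),
\]
and $[z^k]$ extracts a coefficient. A tiling is encoded by $N$ non-intersecting paths from $(0,j)$ to $(2N,N+j)$, $0\le j<N$. A step from column $x-1$ to column $x$ is either flat, with weight $1$, or goes up by one, with weight $p^x$.

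Consider the pairing $(f_1,f_2)\mapsto[z^{2N-1}]f_1f_2\Pi_{2N}$ on polynomials. Up to a constant, this is integration around the origin against $\prod_{j=1}^{2N}(1+q^j/z)$. It is non-degenerate on polynomials of degree less than $N$, that is,
\begin{equation}\label{eq:unique}
\deg\varpi<N\quad\text{and}\quad[z^k]\,\Pi_{2N}\varpi=0\ \text{ for }N\le k<2N\qquad\Longrightarrow\qquad\varpi=0.
\end{equation}
Indeed, we may take $\varpi$ real. Then $\Pi_{2N}\varpi$ has at most $2N$ monomials and at least $2N$ negative zeros, so it vanishes by Descartes' rule of signs. Hence there is a unique monic orthogonal polynomial $P_N$ of degree $N$, and a unique reproducing kernel $\mathcal R_N(w,z)$ for polynomials of degree less than $N$.

By \cite[Theorem 4.7]{DK}, the vertices visited by the paths form a determinantal process with kernel $K_N(x_1,y_1;x_2,y_2)=J-\mathbf 1_{x_1>x_2}T$, where
\begin{equation}\label{eq:K}
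J=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{\Pi_{2N}(w)}{\Pi_{x_2}(w)}\mathcal R_N(w,z)\Pi_{x_1}(z)\frac{w^{y_2-2N}}{z^{y_1+1}}\,\dd z\,\dd w,\qquad
T=[z^{y_1-y_2}]\frac{\Pi_{x_1}(z)}{\Pi_{x_2}(z)},
\end{equation}
and both contours surround the origin. This is the kernel studied in \cite{BD}, and we take \eqref{eq:K} as its definition.

\section{Statement of Results}

The three theorems below contain Theorems 2.4, 2.7 and 2.9 of \cite{BD}. We keep most of the notation of that paper but use none of its results.

\subsection{Asymptotics of $P_N$}
Let $t=\tanh(c/2)$ and define $\theta_c\in(0,\pi)$ by $\cos\theta_c=-\cosh(c/2)/(1+\cosh(c/2))$. Let $\gamma_0$ be the arc $\{\ee^{c/2+\ii\theta}:|\theta|\le\theta_c\}$, oriented counterclockwise, with endpoints $z_\pm=\ee^{c/2\pm\ii\theta_c}$. Subscripts $+$ and $-$ on a function denote its boundary values from inside and outside the circle. Put
\[
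R(z)=\sqrt{(z-z_+)(z-z_-)},\qquad a(z)=\Big(\frac{z-z_+}{z-z_-}\Big)^{1/4},\qquad Q(z)=\frac{tR(z)}{z+\ee^{c/2}},
\]
with cuts on $\gamma_0$ and with $R\sim z$, $a\to1$ at infinity. With principal logarithms, put
\[
\psi(z)=\frac1{cz}\log\frac{1+Q(z)}{1-Q(z)},\qquad \nu(z)=\frac12\log\Big(1+\frac1z\Big)-\frac12\log\Big(1+\frac{\ee^c}z\Big).
\]
The $g$-function and the Szeg\H o function are
\[
g(z)=\frac1{\pi\ii}\int_{\gamma_0}\log(z-x)\,\psi_-(x)\,\dd x,\qquad
\varsigma(z)=\exp\Big\{\frac{R(z)}{2\pi\ii}\int_{\gamma_0}\frac{\nu(x)}{x-z}\frac{\dd x}{R_-(x)}\Big\}.
\]
The branch of $g$ will not matter.

\begin{theorem}\label{thm:P}
Locally uniformly for $z\in\C\setminus\gamma_0$,
\[
P_N(z)=\ee^{Ng(z)}\Big(\frac12\frac{\varsigma(\infty)}{\varsigma(z)}\Big(a(z)+\frac1{a(z)}\Big)+O(N^{-1})\Big).
\]
\end{theorem}

\subsection{Asymptotics of $K_N$}
For $\bx=(\xi,\eta)$ write $X=1+\xi$ and $Y=1+\eta$. The rescaled hexagon is $\mathcal H=\{|\xi|,|\eta|,|\xi-\eta|\le1\}$. Up to an additive constant, the phase function of \cite{BD} is
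\[
\Phi(z;\bx)=g(z)+\int_0^X\log(1+\rho^\sigma z)\,\dd\sigma-Y\log z .
\]
The segment $\mathfrak S_c$ of the arctic curve consists of the points $\bx\in\mathcal H$ for which $\Phi'=\Phi''=0$ at some $s\in(0,\ee^{c/2})$. Fix $\bx_*\in\mathfrak S_c$, with its point $s$, and set
\[
\varphi_{ijk}=\partial_z^i\partial_\xi^j\partial_\eta^k\Phi(s;\bx_*),\qquad
\bn=(\varphi_{110},\varphi_{101}),\qquad\bn^\perp=(-\varphi_{101},\varphi_{110}),\qquad
D=\varphi_{201}\varphi_{110}-\varphi_{210}\varphi_{101}.
\]
Direct differentiation gives $\varphi_{110}=(s+\rho^{-X})^{-1}>0$, $\varphi_{101}=-1/s<0$ and $D=\rho^{-X}\varphi_{110}^2\varphi_{101}^2>0$. Lemma \ref{lem:saddle} shows that $\varphi_{300}<0$. With the real cube root $\kappa=(2/\varphi_{300})^{1/3}<0$, define
\begin{gather*}
\tau(\beta)=-\frac{D\beta}{\kappa\varphi_{300}},\qquad
r(\alpha,\beta)=-\kappa\Big(\alpha\|\bn\|^2+\frac{\beta^2}2\Big(\varphi_{120}\varphi_{101}^2-\frac{D^2}{\varphi_{300}}\Big)\Big),\\
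\Theta(\sa,\sbb)=k_1\sbb^3-k_2\sa\sbb+k_3\sa+k_4\sbb^2+k_5\sbb,
\end{gather*}
where
\begin{gather*}
k_1=\frac{D^3}{3\varphi_{300}^2}-\frac{D\varphi_{120}\varphi_{101}^2}{2\varphi_{300}}-\frac{\varphi_{030}\varphi_{101}^3}6,\qquad
k_2=\frac{D\|\bn\|^2}{\varphi_{300}}+\varphi_{020}\varphi_{110}\varphi_{101},\\
k_3=\varphi_{010}\varphi_{110}+\varphi_{001}\varphi_{101},\qquad k_4=\tfrac12\varphi_{020}\varphi_{101}^2,\qquad k_5=\varphi_{001}\varphi_{110}-\varphi_{010}\varphi_{101}.
\end{gather*}
For lattice points $(x_j,y_j)$, $j=1,2$, depending on $N$, write
\[
\bx_j=\Big(\frac{x_j}N-1,\frac{y_j}N-1\Big)=\bx_*+\sa_j\bn+\sbb_j\bn^\perp,\qquad\Theta_j=\Theta(\sa_j,\sbb_j),\qquad
\widetilde K_N=-\frac s\kappa\,\ee^{N(\Theta_2-\Theta_1)}K_N(x_1,y_1;x_2,y_2).
\]
The extended Airy kernel is
\[
A(\tau_1,r_1;\tau_2,r_2)=\Big(\int_0^\infty-\,\mathbf 1_{\tau_1<\tau_2}\int_{-\infty}^\infty\Big)\ee^{-\sigma(\tau_1-\tau_2)}\Ai(r_1+\sigma)\Ai(r_2+\sigma)\,\dd\sigma .
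\]

\begin{theorem}\label{thm:airy}
Suppose that $N^{2/3}\sa_j\to\alpha_j$ and $N^{1/3}\sbb_j\to\beta_j$. If $\beta_1=\beta_2$, suppose also that for each large $N$ either $x_1\le x_2$ or $y_1<y_2$. Then
\[
\lim_{N\to\infty}N^{1/3}\widetilde K_N=A\big(\tau(\beta_1),r(\alpha_1,\beta_1);\tau(\beta_2),r(\alpha_2,\beta_2)\big).
\]
\end{theorem}

\begin{theorem}\label{thm:infl}
Suppose that the curvature of $\mathfrak S_c$ vanishes at $\bx_*$, and let $\omega_N=o(N^{1/9})$ be real. Suppose that $N^{2/3}\sa_j\to\alpha_j$ and $N^{1/3}\sbb_j-\omega_N\to\beta_j$, with the same proviso if $\beta_1=\beta_2$. Then
\[
\lim_{N\to\infty}N^{1/3}\widetilde K_N=A\big(\tau(\beta_1),r(\alpha_1,0);\tau(\beta_2),r(\alpha_2,0)\big).
\]
\end{theorem}

\begin{remark}
In \cite{BD} one has $\sa_j=N^{-2/3}\alpha_j$ and $\sbb_j=N^{-1/3}(\beta_j+\omega_N)$, with $\omega_N=0$ or $\omega_N=\omega N^\delta$, $\delta<1/9$, and rounding to the lattice is left implicit. Our hypotheses hold for these points after rounding down. In particular, if $\beta_1=\beta_2$, then $\alpha_1\le\alpha_2$ gives $x_1\le x_2$, while $\alpha_1>\alpha_2$ gives $y_1<y_2$ for large $N$. Theorem \ref{thm:infl} applies at any point of zero curvature, so we neither need nor reprove the count of inflection points in \cite{BD}.
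\end{remark}

\subsection{Overview of the rest of the paper}
Section \ref{sec:g} evaluates $g'$ and $\varsigma$. Section \ref{sec:P} proves Theorem \ref{thm:P} and is not used afterwards. Section \ref{sec:kernel} gives the product formula, Section \ref{sec:saddle} studies its phase function, and Section \ref{sec:proof} proves Theorems \ref{thm:airy} and \ref{thm:infl}.

\section{The $g$-function and the Szeg\H o function}\label{sec:g}

The value of $\cos\theta_c$ is equivalent to the identity
\begin{equation}\label{eq:R}
(z+\ee^{c/2})^2-t^2R(z)^2=(1-t^2)(z+1)(z+\ee^c).
\end{equation}
Define
\[
\chi(z)=\cosh(c/2)\,\frac{z+\ee^{c/2}+tR(z)}{z+1}.
\]
Since $R<0$ on $(-\infty,\ee^{c/2})$, it follows from \eqref{eq:R} that the numerator has just one zero, a simple one at $-1$. So $\chi$ is analytic and zero-free on the simply connected domain $\overline\C\setminus\gamma_0$, with $\chi(\infty)=\ee^{c/2}$ and $\chi(0)=1$. Let $\log\chi$ be the branch that is real on $\R\cup\{\infty\}$.

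\begin{lemma}\label{lem:g}
We have $\frac c2zg'(z)=\log\chi(z)=2\log\varsigma(z)$. In particular $g'(z)\sim1/z$ at infinity, and $\ee^g$ is single-valued off $\gamma_0$.
\end{lemma}

\begin{proof}
On $\gamma_0$ we have $Q^2=t^2(\cos\theta-\cos\theta_c)/(1+\cos\theta)\in[0,1)$, so $\chi_-/\chi_+=(1+Q_-)/(1-Q_-)$ is positive. The function $\log\chi_--\log\chi_+$ is continuous on $\gamma_0$ and vanishes at $z_\pm$, hence it equals $cz\psi_-$. Therefore $\frac2{cz}\log\chi$ is bounded and analytic off $\gamma_0$, vanishes at infinity, and has the jump $-2\psi_-$. By Cauchy's formula it equals $\frac1{\pi\ii}\int_{\gamma_0}\frac{\psi_-(x)}{z-x}\dd x=g'(z)$.

By \eqref{eq:R}, $\chi_+\chi_-=(z+\ee^c)/(z+1)=\ee^{-2\nu}$. Hence $\log\chi_++\log\chi_-=-2\nu$, both sides being real at $\ee^{c/2}$. So $(\log\chi)/(2R)$ has the jump $\nu/R_-$, and Cauchy's formula gives the second equality.
\end{proof}

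\section{Proof of Theorem \ref{thm:P}}\label{sec:P}

\subsection{A recurrence}
Define polynomials $c_n(z)$ of degree $n$ by
\[
\mathcal G(\zeta)=\prod_{j=0}^{N-1}\frac1{1-q^j\zeta}\,\prod_{i=1}^{N+1}\frac1{1+p^iz\zeta}=\sum_{n\ge0}c_n(z)\zeta^n .
\]
They belong to the family studied by Pastro \cite{Pa}. For generic $z$, $-c_N(z)$ is the sum of the residues of $\zeta^{-N-1}\mathcal G(\zeta)$ at $\zeta=p^j$ and $\zeta=-q^i/z$. These residues are constant multiples of
\[
\prod_{i=1}^{N+1}\frac1{1+p^{i+j}z}\qquad\text{and}\qquad z^{2N}\prod_{j=0}^{N-1}\frac1{1+p^{i+j}z},
\]
respectively. After multiplication by $\Pi_{2N}$, the first is a polynomial of degree $N-1$ and the second is a polynomial divisible by $z^{2N}$. Hence $[z^k]\Pi_{2N}c_N=0$ for $N\le k<2N$, so $c_N$ is a multiple of $P_N$.

Comparing coefficients in $(1-q^N\zeta)(1+z\zeta)\mathcal G(q\zeta)=(1-\zeta)(1+p^{N+1}z\zeta)\mathcal G(\zeta)$ gives
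\[
(q^{n+1}-1)c_{n+1}=\big(q^{N+n}-1-(q^n-p^{N+1})z\big)c_n+(q^{N+n-1}-p^{N+1})z\,c_{n-1}.
\]
Let $\pi_n(w)$ be the monic multiple of $c_n(q^{N+1/2}w)$. Put $d(\sigma)=\sinh(c/4)/\sinh(c(1+\sigma)/4)$ and $d_n=d(n/N)$. For the ratios $\varrho_n=\pi_n/\pi_{n-1}$, the recurrence reads
\begin{equation}\label{eq:riccati}
\varrho_{n+1}=f_n(\varrho_n),\qquad f_n(\varrho)=w-\frac{d_{n+1}}{d_n}\Big(1-\frac{(1-d_n^2)w}\varrho\Big).
\end{equation}
Since $d_0=1$, the map $f_0$ is constant and $\varrho_0$ may be chosen freely.

\subsection{Approximate solution}
For $\sigma\in[0,1]$ and $d=d(\sigma)$, let $\lambda_\pm$ be the roots of
\begin{equation}\label{eq:char}
\lambda^2-(w-1)\lambda-(1-d^2)w=0 .
\end{equation}
They have equal modulus only if $w=\ee^{\ii\theta}$ with $\cos\theta\ge2d^2-1$. Now $d$ is decreasing and $2d(1)^2-1=\cos\theta_c$. So for $w$ in a compact set disjoint from $\rho\gamma_0\cup\{0\}$, we can label the roots so that $|\lambda_-/\lambda_+|$ is bounded away from $1$ from below, uniformly in $\sigma$. They are smooth in $\sigma$ and analytic in $w$. Put $\Delta=\lambda_+-\lambda_-$, and note that
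\[
\Delta^2=(w+1)^2-4d^2w,\qquad(1+\lambda_+)(1+\lambda_-)=d^2w\neq0 .
\]
Let $\hat\varrho_n$ be the value of $\lambda_+(1+b/N)$ at $\sigma=n/N$, where $b(\sigma)$ is to be chosen. Write a dot for $\partial_\sigma$. By Taylor expansion, $\hat\varrho_{n+1}=f_n(\hat\varrho_n)+O(N^{-2})$ provided that $\Delta\, b=-\dot\lambda_+-(1+\lambda_-)\dot d/d$. Differentiating $(1+\lambda_+)(1+\lambda_-)=d^2w$ and using $\dot\Delta=2\dot\lambda_+=-2\dot\lambda_-$, we find the solution
\[
b=\frac12\,\partial_\sigma\log\frac{1+\lambda_+}\Delta .
\]
On a disc of fixed small radius around $\lambda_+(n/N)$ we have $|f_n'(\varrho)|\le|\lambda_+\lambda_-|/|\varrho|^2$, which is at most a constant less than $1$. Taking $\varrho_0=\hat\varrho_0$, induction gives $\varrho_n=\hat\varrho_n+O(N^{-2})$ uniformly for $n\le N$. We multiply over $1\le n\le N$ and apply the trapezoidal rule to $\sum\log\lambda_+$:
\[
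\pi_N(w)=\ee^{NG(w)}\big(\mathcal A(w)+O(N^{-1})\big),\qquad G=\int_0^1\log\lambda_+\,\dd\sigma,\qquad
\log\mathcal A=\frac12\int_0^1\partial_\sigma\log\frac{\lambda_+(1+\lambda_+)}\Delta\,\dd\sigma .
\]

\subsection{Identification of the leading term}
Let $w=\rho z$. At $\sigma=0$ we have $\lambda_+=\Delta=w-1$, and at $\sigma=1$ we have $\Delta=\rho R(z)$. By \eqref{eq:char}, $\lambda_+(1+\lambda_+)=w(\lambda_++1-d^2)$. Therefore
\[
\mathcal A^2=\frac{\lambda_++1-d^2}\Delta\Big|_{\sigma=1}=\frac{z-\ee^{c/2}\cos\theta_c+R(z)}{2R(z)}=\frac14\Big(a+\frac1a\Big)^2 .
\]
As $\mathcal A\to1$ at infinity, $\mathcal A=\frac12(a+1/a)$.

Next, \eqref{eq:char} gives $w\,\partial_w\log\lambda_+=\frac12+\frac{w+1}{2\Delta}$. In the variable $\vartheta=c(1+\sigma)/4$, the function $(w+1)/\Delta$ has the primitive $\log((w+1)\cosh\vartheta+\Delta\sinh\vartheta)$. So for large $w>0$,
\[
\frac c2wG'(w)=\frac c4+\log\frac{(w+1)\cosh(c/2)+\rho R(z)\sinh(c/2)}{w\ee^{c/4}+\ee^{-c/4}}=\log\chi(z).
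\]
Lemma \ref{lem:g} and the behavior at infinity give $\ee^{G(\rho z)}=\rho\,\ee^{g(z)}$, and this identity continues analytically.

Finally, $P_N(z)=\rho^{-N}\ee^{c/4}\pi_N(\rho q^{-1/2}z)$ and $Ng(q^{-1/2}z)=Ng(z)-\frac c4zg'(z)+O(N^{-1})$. By Lemma \ref{lem:g}, $\ee^{c/4-czg'(z)/4}=\varsigma(\infty)/\varsigma(z)$. This proves the theorem away from $z=0$. The maximum principle extends the estimate to a neighborhood of $0$. \qed

\section{A product formula for the kernel}\label{sec:kernel}

For $0\le x<2N$ and $y\in\Z$, let
\[
f_{x,y}(u)=(-p^{x+1})^y\prod_{i=1}^{2N-x-1}\frac{u-p^{y+i}}{1-p^i},\qquad
\Lambda(u)=\prod_{k=0}^{N-1}(u-p^k)\prod_{k=2N}^{3N-1}(u-p^k),\qquad F_{x,y}=\frac{f_{x,y}}\Lambda .
\]

\begin{proposition}\label{prop:kernel}
Let $m_j=2N-x_j$, and suppose that $0\le y_j<N\le y_j+m_j<2N$ for $j=1,2$. Then
\begin{equation}\label{eq:J}
J=\frac1{(2\pi\ii)^2}\oint_{\Gamma_u}\oint_{\Gamma_v}\frac{F_{x_1,y_1}(u)}{F_{x_2,y_2}(v)}\Big(\frac1{v-p^{y_2}}-\frac1{v-p^{y_2+m_2}}\Big)\frac{\dd v\,\dd u}{u-v}.
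\end{equation}
Here $\Gamma_u$ and $\Gamma_v$ are positively oriented simple contours, each outside the other. The contour $\Gamma_u$ encloses the points $p^k$ with $0\le k\le y_1$ and no other pole of $F_{x_1,y_1}$. The contour $\Gamma_v$ encloses the points $p^k$ with $N\le k\le y_2+m_2$, which are the only poles in $v$ apart from $u$.
\end{proposition}

\begin{proof}
By \eqref{eq:K}, $J=[z^{y_1}]\Pi_{x_1}\varpi$, where $\varpi(z)$ is the result of the $w$-integration. This polynomial has degree less than $N$. The reproducing property gives
\begin{equation}\label{eq:varpi}
[z^k]\,\Pi_{2N}\varpi=[z^k]\,z^{y_2}\Pi_{2N}/\Pi_{x_2},\qquad N\le k<2N,
\end{equation}
and by \eqref{eq:unique} these conditions determine $\varpi$. We construct it from residues.

For a rational function $H$ whose poles are simple and lie in $\{p^k:k\in\Z\}$, put
\[
\langle H\rangle_{x,y}=\sum_{k\le y}f_{x,y}(p^k)\res_{p^k}H\quad(x<2N),\qquad
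\langle H\rangle_{2N,y}=(-p^{2N})^y\res_{p^y}H .
\]
For $x\le2N-2$, taking out the common factors shows that $f_{x+1,y}=f_{x,y}+p^{x+1}f_{x,y-1}$. Also $f_{x,y-1}(p^y)=0$. Hence
\[
\langle H\rangle_{x+1,y}=\langle H\rangle_{x,y}+p^{x+1}\langle H\rangle_{x,y-1}.
\]
This holds for $x=2N-1$ as well, because $f_{2N-1,y}=(-p^{2N})^y$. Thus
\begin{equation}\label{eq:gen}
\sum_y\langle H\rangle_{x,y}z^y=\Pi_x(z)\sum_y\langle H\rangle_{0,y}z^y,\qquad0\le x\le2N .
\end{equation}
We also use the following consequence of the residue theorem. If $f_{x,y}H$ is $O(u^{-2})$ at infinity and has no pole $p^k$ with $k>y$, then $\langle H\rangle_{x,y}=0$.

First take
\[
H_0(u)=\frac1{f_{x_2,y_2}(u)}\Big(\frac1{u-p^{y_2}}-\frac1{u-p^{y_2+m_2}}\Big).
\]
It is $O(u^{-m_2-1})$, and its poles are $p^{y_2},\dots,p^{y_2+m_2}$. Clearly $\langle H_0\rangle_{x_2,y}$ is $0$ for $y<y_2$ and $1$ for $y=y_2$. For $y>y_2$ it is $0$ by the residue theorem. So \eqref{eq:gen} gives $\sum_y\langle H_0\rangle_{2N,y}z^y=z^{y_2}\Pi_{2N}/\Pi_{x_2}$.

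Next let $\Sigma$ be the sum of the principal parts of $\Lambda H_0$ at its poles $p^N,\dots,p^{y_2+m_2}$, and take $H_1=\Sigma/\Lambda$. It is $O(u^{-2N-1})$, and its poles are simple and lie among $p^0,\dots,p^{3N-1}$. So $\langle H_1\rangle_{0,y}$ vanishes for $y<0$, and by the residue theorem also for $y\ge N$. Moreover, $H_1$ and $H_0$ have the same residue at $p^k$ for $N\le k<2N$. By \eqref{eq:gen}, the polynomial $\sum_y\langle H_1\rangle_{0,y}z^y$ satisfies \eqref{eq:varpi}, so it is $\varpi$. Therefore
\[
J=\langle H_1\rangle_{x_1,y_1}=\frac1{2\pi\ii}\oint_{\Gamma_u}F_{x_1,y_1}(u)\Sigma(u)\,\dd u .
\]
Substituting $\Sigma(u)=\frac1{2\pi\ii}\oint_{\Gamma_v}\Lambda(v)H_0(v)\frac{\dd v}{u-v}$ gives \eqref{eq:J}.
\end{proof}

\section{Preliminaries to the saddle point analysis}\label{sec:saddle}

Put $B=2-X+Y$. In the range of Proposition \ref{prop:kernel}, with $m=2N-x$, cancellation gives
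\begin{equation}\label{eq:F}
F_{x,y}(u)=-\frac{p^{(x+1)y}\prod_{k=N}^{y+m-1}(u-p^k)}{\prod_{k=0}^y(p^k-u)\,\prod_{k=2N}^{3N-1}(u-p^k)\,\prod_{i=1}^{m-1}(1-p^i)} .
\end{equation}
The corresponding phase function, defined near the interval $(\rho,\rho^Y)$, is
\begin{align*}
S(u;\bx)={}&XY\log\rho+\int_1^B\log(u-\rho^\sigma)\,\dd\sigma-\int_0^Y\log(\rho^\sigma-u)\,\dd\sigma\\
&-\int_2^3\log(u-\rho^\sigma)\,\dd\sigma-\int_1^{2-X}\log(1-\rho^\sigma)\,\dd\sigma .
\end{align*}

\subsection{Saddle points}
The derivatives of both $S$ and $\Phi$ can be expressed through two rational functions,
\[
Z_0(u)=\frac{(1-u)(u-\rho^2)}{(u-\rho)(u-\rho^3)},\qquad Z(u)=Z(u;\bx)=\rho^{-X}\frac{\rho^Y-u}{u-\rho^B}.
\]
Since $\int\frac{\dd\sigma}{u-\rho^\sigma}=\frac2{cu}\log|u\rho^{-\sigma}-1|$ for real $u$, differentiation gives
\begin{equation}\label{eq:dS}
\frac{cu}2S'(u)=\log\frac{Z_0(u)}{Z(u)},\qquad\partial_\xi S=\log(1+\rho^XZ),\qquad\partial_\eta S=-\log Z .
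\end{equation}

Let $0<z<\ee^{c/2}$. The equation $Z_0(u)=z$ is
\[
(1+z)u^2-(1+\rho^2)(1+\rho z)u+\rho^2(1+\rho^2z)=0 .
\]
Its left side is negative at $u=\rho$ and positive at $u=1$, so the larger root $Z_0^{-1}(z)$ lies in $(\rho,1)$. By \eqref{eq:R}, the roots are $\rho^2\cosh(c/2)(z+\ee^{c/2}\pm tR(z))/(z+1)$. Since $R(z)<0$, the smaller root is $\rho^2\chi(z)$, and so $Z_0^{-1}(z)=(1+\rho^2z)/((1+z)\chi(z))$. For $X<2$, the inverse of the M\"obius map $Z$ is $Z^{-1}(z)=\rho^Y(1+\rho^2z)/(1+\rho^Xz)$. Lemma \ref{lem:g} now gives
\begin{equation}\label{eq:dPhi}
\frac{cz}2\Phi'(z)=\log\chi(z)+\log\frac{\rho^Y(1+z)}{1+\rho^Xz}=\log\frac{Z^{-1}(z)}{Z_0^{-1}(z)} .
\end{equation}
For $X=2$ the same formula holds with the constant $\rho^Y$ in place of $Z^{-1}$. Thus a double critical point of $S$ or of $\Phi$ is a point where the graphs of $Z$ and $Z_0$ are tangent.

\begin{lemma}\label{lem:saddle}
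Take $\bx=\bx_*$, and put $u_0=Z_0^{-1}(s)$ and $\lambda=Z'(u_0)$. Then $0<Y<X<2$, $Z(u_0)=s$, $\lambda<0$, and
\[
\rho^2<\rho^B<\rho<u_0<\rho^Y<1 .
\]
Moreover $S'(u_0)=S''(u_0)=0$, $S'''(u_0)>0$, $\varphi_{300}<0$, and
\begin{equation}\label{eq:match}
S(u)-\Phi(Z(u))=\mathrm{const}+O((u-u_0)^4).
\end{equation}
\end{lemma}

\begin{proof}
As $Z_0^{-1}$ has non-zero derivative, $\Phi'(s)=\Phi''(s)=0$ excludes $X=2$. Hence $Z$ is a decreasing bijection from $(\rho^B,\rho^Y)$ onto $(0,\infty)$. By \eqref{eq:dPhi}, $u_0$ lies in this interval, $Z(u_0)=s$, and $Z_0-Z$ vanishes at $u_0$ to order at least two. It also vanishes at $u=0$. Clearing denominators and comparing leading coefficients, we obtain
\begin{equation}\label{eq:cubic}
\rho^X(1-u)(u-\rho^2)(u-\rho^B)+(u-\rho^Y)(u-\rho)(u-\rho^3)=(1-\rho^X)\,u\,(u-u_0)^2 .
\end{equation}
At $u=1$ and at $u=\rho$, this says
\[
(1-\rho^Y)(1-\rho)(1-\rho^3)=(1-\rho^X)(1-u_0)^2,\qquad\rho^X(1-\rho)^2(\rho-\rho^B)=(1-\rho^X)(u_0-\rho)^2 .
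\]
If $X=0$, then $Y=0$ and $B=1$, contrary to $B=2-X+Y$. So $X>0$. Since $\rho<u_0<1$, the first equation gives $0<Y<X$, hence $B<2$. The second gives $B>1$.

Put $v=u-u_0$. By \eqref{eq:cubic}, $Z_0-Z=Cv^2+O(v^3)$ with $C>0$. Then \eqref{eq:dS} and \eqref{eq:dPhi} give
\[
S'(u)=\frac{2Cv^2}{csu_0}+O(v^3),\qquad
\Phi'(Z(u))=\frac2{cZ(u)}\log\frac{Z_0^{-1}(Z_0(u))}{Z_0^{-1}(Z(u))}=\frac{2Cv^2}{csu_0\lambda}+O(v^3).
\]
The remaining claims follow, with $\varphi_{300}=S'''(u_0)/\lambda^3$.
\end{proof}

\subsection{Local expansion}
Write $\bx=\bx_*+\sa\bn+\sbb\bn^\perp$. Give the variables $h$ and $\sbb$ weight $1$, and give $\sa$ weight $2$. Let $O_k$ denote an analytic function of $(h,\sa,\sbb)$ near the origin whose monomials all have weight at least $k$. Put
\[
\mathcal T(h,\sa,\sbb)=\Theta(\sa,\sbb)+\tfrac13(h-\tau(\sbb))^3-r(\sa,\sbb)(h-\tau(\sbb)).
\]

\begin{lemma}\label{lem:taylor}
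We have
\[
\Phi(s+\kappa h;\bx)=\Phi(s;\bx_*)+\mathcal T+O_4,\qquad S(u_0+\kappa h/\lambda;\bx)=S(u_0;\bx_*)+\mathcal T+O_4 .
\]
If the curvature of $\mathfrak S_c$ vanishes at $\bx_*$, then $r(\alpha,\beta)$ does not depend on $\beta$.
\end{lemma}

\begin{proof}
Recall that $\varphi_{100}=\varphi_{200}=0$ and that $\partial_\eta\Phi=-\log z$ does not depend on $\bx$. The Taylor terms of $\Phi$ of weight $1$, $2$ and $3$ are therefore
\begin{multline*}
k_5\sbb+k_3\sa+k_4\sbb^2-\varphi_{020}\varphi_{110}\varphi_{101}\sa\sbb-\tfrac16\varphi_{030}\varphi_{101}^3\sbb^3\\
+\kappa h\big(\|\bn\|^2\sa+\tfrac12\varphi_{120}\varphi_{101}^2\sbb^2\big)+\tfrac12D\kappa^2h^2\sbb+\tfrac13h^3 .
\end{multline*}
Completing the cube gives $\mathcal T$. In particular, $\Phi'(z;\bx)=O_2$ whenever $z-s=O_1$.

By \eqref{eq:dS}, $\nabla_\bx S=(\nabla_\bx\Phi)(Z;\bx)$. Equality of the mixed partial derivatives of $S$, a form of the complex Burgers equation of \cite{KO}, gives $\varphi_{110}\partial_\eta Z=\varphi_{101}\partial_\xi Z$ at $(u_0,\bx_*)$. This means that $\partial_\sbb Z=0$ there. So for $u=u_0+\kappa h/\lambda$,
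\[
Z=s+\kappa h+O_2,\qquad\partial_\sbb Z=O_1,\qquad\Phi(Z;\bx)=\Phi(s+\kappa h;\bx)+O_4 .
\]
The difference $\mathcal D=S(u;\bx)-\Phi(Z;\bx)$ satisfies $\nabla_\bx\mathcal D=-\Phi'(Z;\bx)\nabla_\bx Z$. Hence $\partial_\sa\mathcal D=O_2$ and $\partial_\sbb\mathcal D=O_3$. Together with \eqref{eq:match}, this gives $\mathcal D=\mathrm{const}+O_4$, and the second expansion follows.

By the first expansion, the equations $\Phi'=\Phi''=0$ read
\[
(h-\tau(\sbb))^2-r(\sa,\sbb)+O_3=0,\qquad h-\tau(\sbb)+O_2=0 .
\]
The implicit function theorem solves them for $h$ and $\sa$ as functions of $\sbb$, with $\sa=O(\sbb^2)$ and $r(\sa,\sbb)=O(\sbb^3)$. So the curvature vanishes exactly when $r$ has no quadratic term.
\end{proof}

\subsection{Contours}
At $\bx=\bx_*$, let $I_1=[\rho^Y,1]$, $I_2=[\rho^B,\rho]$, $I_3=[\rho^3,\rho^2]$, and $\Psi=\re S-S(u_0)$. Replacing each logarithm in $S$ by $\log|\cdot|$ extends $\Psi$ to a continuous function on $\C$, symmetric under conjugation. It is subharmonic off $I_1\cup I_3$, superharmonic off $I_2$, and equal to $-X\log|u|+O(1)$ at infinity.

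\begin{lemma}\label{lem:contours}
There are simple polygonal arcs $C_u$ and $C_v$ starting at $u_0$, and lying in the open upper half-plane except for their endpoints, with the following properties.
\begin{itemize}
\item $C_u$ leaves $u_0$ at angle $\pi/3$ and ends in $(1,\infty)$, and $\Psi<0$ on $C_u\setminus\{u_0\}$.
\item $C_v$ leaves $u_0$ at angle $2\pi/3$ and ends in $I_3$, and $\Psi>0$ on $C_v\setminus\{u_0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $S'''(u_0)>0$, we have $\Psi<0$ on a short segment from $u_0$ at angle $\pi/3$, and $\Psi>0$ on one at angle $2\pi/3$. Let $\Omega_-$ and $\Omega_+$ be the components of $\{\Psi<0\}$ and $\{\Psi>0\}$ containing these segments. The set $\Omega_+$ is bounded, so it meets $I_1\cup I_3$ by the maximum principle. Likewise, $\Omega_-$ meets $I_2$ or is unbounded, and in the latter case it meets $(1,\infty)$.

Continue the segments by paths in $\Omega_\mp$ to these real points. Reflect the paths into the upper half-plane, perturb them slightly and erase loops. This gives arcs $C_u$ and $C_v$ with the required signs, ending in $I_2\cup(1,\infty)$ and in $I_1\cup I_3$, respectively.

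The arcs meet only at $u_0$, and $C_v$ starts to the left of $C_u$. So, going left from $u_0$ around $\R\cup\{\infty\}$, we reach the end of $C_v$ before the end of $C_u$. On this circuit we meet $I_2$, $I_3$, $(1,\infty)$, $I_1$ in that order. Hence $C_v$ ends in $I_3$ and $C_u$ ends in $(1,\infty)$.
\end{proof}

\section{Proof of Theorems \ref{thm:airy} and \ref{thm:infl}}\label{sec:proof}

We prove the two theorems together, taking $\omega_N=0$ in Theorem \ref{thm:airy}. Put
\[
\epsilon=N^{-1/3},\qquad\tau_j=\tau(\beta_j),\qquad r_j=r(\alpha_j,\beta_j),\qquad M_j(U)=\tfrac13(U-\tau_j)^3-r_j(U-\tau_j).
\]
The local variable $U$ is defined by $h=\epsilon(\tau(\omega_N)+U)$. The function $\tau$ is linear, and by Lemma \ref{lem:taylor} $r$ does not depend on $\beta$ in the setting of Theorem \ref{thm:infl}. So in both cases
\[
N\mathcal T(h,\sa_j,\sbb_j)=N\Theta_j+M_j(U)+o(1)(1+|U|^2).
\]
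Let $\mathcal E$ be either remainder in Lemma \ref{lem:taylor}. Then $\partial_h\mathcal E$ and $\partial_\sbb\mathcal E$ are $O_3$, and $\partial_\sa\mathcal E$ is $O_2$. For $h$ in a fixed small disc, it follows that
\[
N\big|\mathcal E(h,\sa_j,\sbb_j)-\mathcal E(\epsilon\tau(\omega_N),0,\epsilon\omega_N)\big|\le C\epsilon(1+|U|)(1+|\omega_N|+|U|)^3 .
\]
The hypothesis on $\omega_N$ says precisely that $\epsilon\omega_N^3\to0$. Hence
\begin{equation}\label{eq:local}
NS(u_0+\kappa h/\lambda;\bx_j)=L_N+N\Theta_j+M_j(U)+o(1)(1+|U|^2)+O(\epsilon|U|^4),
\end{equation}
where $L_N=NS(u_0;\bx_*)+o(N)$ depends on neither $j$ nor $U$. The same expansion holds for $N\Phi(s+\kappa h;\bx_j)$, with another constant in place of $L_N$.

\subsection{The double integral}
By Lemma \ref{lem:saddle}, Proposition \ref{prop:kernel} applies for large $N$. Put $\widehat F_j=-F_{x_j,y_j}\prod_{i=1}^{N-1}(1-p^i)$; the constant cancels in \eqref{eq:J}. Choose a small disc $|u-u_0|\le\delta$ in which $C_u$ and $C_v$ are straight segments. Apply the trapezoidal rule to the logarithms of the products in \eqref{eq:F}. Uniformly in this disc,
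\begin{equation}\label{eq:EM}
\widehat F_j(u)=\ee^{NS(u;\bx_j)}\big(\mathsf e(u)+o(1)\big),
\end{equation}
where $\mathsf e$, the limit of the endpoint corrections, is analytic, zero-free and independent of $j$.

Let $\Gamma_u$ and $\Gamma_v$ be the unions of $C_u$ and $C_v$ with their complex conjugates, modified inside the disc as follows. We move the vertex $u_0$ to the point $U=1$ for $\Gamma_u$, and to $U=-1$ for $\Gamma_v$, keeping the segments straight. Since $\kappa/\lambda>0$, the contours are now at distance at least a constant times $\epsilon$. Each crosses $\R$ exactly twice, and by Lemmas \ref{lem:saddle} and \ref{lem:contours} they satisfy the conditions of Proposition \ref{prop:kernel}.

\emph{Inside the disc}, $\epsilon|U|=O(\delta)$, and the directions of the segments tend to $\pm\pi/3$ on $\Gamma_u$ and to $\pm2\pi/3$ on $\Gamma_v$. So if $\delta$ is small, \eqref{eq:local} and \eqref{eq:EM} give
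\[
|\widehat F_1|\,\ee^{-L_N-N\Theta_1}\le C\ee^{-|U|^3/10}\ \text{ on }\Gamma_u,\qquad
|\widehat F_2|^{-1}\ee^{L_N+N\Theta_2}\le C\ee^{-|U|^3/10}\ \text{ on }\Gamma_v .
\]

\emph{Outside the disc}, the same two quantities are exponentially small in $N$. Indeed, $N\Theta_j=o(N)$, the function $\Psi$ is bounded away from $0$ with the sign given in Lemma \ref{lem:contours}, and uniformly
\[
\tfrac1N\log|\widehat F_1|\to\re S(\cdot\,;\bx_*)\ \text{ on }\Gamma_u,\qquad
\limsup\tfrac1N\log|\widehat F_2|^{-1}\le-\re S(\cdot\,;\bx_*)\ \text{ on }\Gamma_v .
\]
These are limits of Riemann sums. The only singular terms are $\log|v-p^k|$, $2N\le k<3N$, near the point where $\Gamma_v$ crosses $I_3$. We bound them above by $\log(|v-p^k|+\delta')$, let $N\to\infty$, and then let $\delta'\downarrow0$. The last limit is uniform by Dini's theorem.

Since $|u-v|^{-1}=O(N^{1/3})$, only the part of \eqref{eq:J} with both variables in the disc contributes to the limit. Let $U$ and $V$ be the local variables of $u$ and $v$. For fixed $U$ and $V$,
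\[
\frac1{v-p^{y_2}}-\frac1{v-p^{y_2+m_2}}\to\frac{Z'(u_0)}{Z(u_0)}=\frac\lambda s,\qquad
\frac{\dd v\,\dd u}{u-v}=\frac{\kappa\epsilon}\lambda\frac{\dd V\,\dd U}{U-V}.
\]
Near $u_0$ the contour $\Gamma_v$ runs upwards and $\Gamma_u$ runs downwards, which gives a factor $-1$. By dominated convergence,
\[
-\frac s{\kappa\epsilon}\,\ee^{N(\Theta_2-\Theta_1)}J\to\frac1{(2\pi\ii)^2}\iint\frac{\ee^{M_1(U)-M_2(V)}}{U-V}\,\dd V\,\dd U .
\]
Here $U$ runs upwards along the rays $1+\ee^{\pm\pi\ii/3}\R_+$, and $V$ runs upwards along $-1+\ee^{\pm2\pi\ii/3}\R_+$. Substitute $(U-V)^{-1}=\int_0^\infty\ee^{-\sigma(U-V)}\dd\sigma$ and use the contour integral for $\Ai$. The limit becomes
\[
\int_0^\infty\ee^{-\sigma(\tau_1-\tau_2)}\Ai(r_1+\sigma)\Ai(r_2+\sigma)\,\dd\sigma,
\]
which is the first term of $A$.

\subsection{The single integral}
We have $x_1-x_2=N^{2/3}((\beta_1-\beta_2)/s+o(1))$, and $\tau$ is strictly decreasing. If $\beta_1\le\beta_2$, then $\tau_1\ge\tau_2$, and for large $N$ either $x_1\le x_2$ or $y_1<y_2$. In both cases $\mathbf 1_{x_1>x_2}T=0$, and the proof is complete.

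Suppose now that $\beta_1>\beta_2$, so that $\tau_1<\tau_2$. With $s_N=s+\kappa\epsilon\tau(\omega_N)$ and $z=s_N\ee^{\ii\theta}$,
\[
T=\frac1{2\pi}\int_{-\pi}^\pi z^{y_2-y_1}\prod_{k=x_2+1}^{x_1}(1+p^kz)\,\dd\theta .
\]
Near $z=s$ the integrand is $\exp(N\Phi(z;\bx_1)-N\Phi(z;\bx_2)+o(1))$, because the error in the Riemann sum is $O((x_1-x_2)/N)$. Put $\theta=|\kappa|\epsilon\vartheta/s$. For fixed $\vartheta$ we have $U\to-\ii\vartheta$. By \eqref{eq:local} for $\Phi$, the integrand times $\ee^{N(\Theta_2-\Theta_1)}$ tends to $\ee^{(M_1-M_2)(-\ii\vartheta)}$.

There is a constant $c'>0$ such that each factor satisfies $|1+p^kz|\le(1+p^ks_N)\ee^{-c'\theta^2}$. The number of factors is of order $\epsilon^{-2}$, so the normalized integrand is dominated by a Gaussian in $\vartheta$. Hence
\[
-\frac s{\kappa\epsilon}\,\ee^{N(\Theta_2-\Theta_1)}T\to\frac1{2\pi\ii}\int_{\ii\R}\ee^{M_1(U)-M_2(U)}\,\dd U
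=\int_{-\infty}^\infty\ee^{-\sigma(\tau_1-\tau_2)}\Ai(r_1+\sigma)\Ai(r_2+\sigma)\,\dd\sigma .
\]
The last equality is classical. To check it, move the line to $\tau_1<\re U<\tau_2$ and apply Parseval's identity, using $\int_\R\ee^{\sigma\zeta}\Ai(r+\sigma)\,\dd\sigma=\ee^{\zeta^3/3-r\zeta}$ for $\re\zeta>0$. This limit is the second term of $A$, and both theorems follow. \qed

\end{document}
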